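\documentclass[reqno,12pt]{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\def\I{\mathrm{i}}
\def\K{{\mathcal K}}
\def\N{{\mathcal N}}
\def\Harm{{\mathcal H}}
\def\eps{\varepsilon}

\begin{document}

\title{Vortex motion on closed surfaces as a limit of Euler flows: the role of total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the point vortex equations on a closed Riemannian surface of any genus describe the limit of Euler and Navier--Stokes flows with concentrated vorticity. The only hypothesis is that the total variation of the initial vorticity converges to that of the point vortices. The error estimate is optimal, and an arbitrarily small excess of total variation can destroy the conclusion.

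We also show that separated vortex cores of size $\eps$, with the natural bound on the vorticity but of arbitrary shape, stay concentrated and obey the vortex law for times of order $|\log\eps|^2$.
\end{abstract}

\section{Introduction}

The velocity of a point vortex on a closed surface is given by the difference between two affine connections, one coming from the Green function and one from the metric. This is the main result of Gustafsson's paper \cite[Theorem~7.1]{Gu19}. It builds on work such as \cite{BK}, and it was extended to nonzero total strength in \cite{Gu22,GGK}. In \cite{Gu19} the law is read off from a weak form of Euler's equation chosen on physical grounds, and it is checked against a renormalized Hamiltonian. Whether true solutions of Euler's equation follow it is not addressed. We show here that they do, and we find the sharp hypothesis.

We measure the distance between a flow and a system of point vortices by a quantity $D$ with three parts: the difference of the vorticities in the dual of $C^2$, the difference of the harmonic parts, and the excess of the total variation of the vorticity over $\sum|\Gamma_j|$. For cores of radius $\eps$, each of one sign, $D$ is of order $\eps^2$.

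The main results are Theorems~\ref{thm:stability}, \ref{thm:sharp} and \ref{thm:long}. The first says that
$$
D(t)\le Ce^{Ct}\big(D(0)+\kappa\big),
$$
where $\kappa\ge0$ is the viscosity, for as long as the point vortices stay in a compact part of phase space. The vorticity may be any signed measure whose total variation does not increase. For smooth Euler flows the reverse inequality holds too, so the rate is attained by every such flow. The second theorem says that convergence holds up to the first collision if the excess tends to zero, that it can fail at once for any positive excess, and that for almost all data there is no collision.

The estimate above is useful for times up to a multiple of $|\log\eps|$. The third theorem goes further. If the vorticity is $O(\eps^{-2})$, and if the reference vortices are readjusted slightly at integer times, then
$$
D(t)\le\eps^2e^{C\sqrt T}\qquad\text{for }0\le t\le T,\quad 1\le T\le C^{-2}|\log\eps|^2,
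$$
again within a compact part of phase space. Some readjustment is unavoidable in general, since the vortex system itself may be unstable \cite{Do}.

Most earlier work concerns the plane. There the limit was established by Marchioro and Pulvirenti \cite{MP}, and refined in \cite{CM,CS1,Guo} and, with viscosity, in \cite{CS2}. In the general form due to Ceci and Seis \cite{CS1}, the vorticity consists of separated components of one sign each, with $L^q$ norm at most a power of $1/\eps$ for some $q>2$, and the centers are located to within $O(\eps)$. We need no condition on signs, supports or $L^q$ norms, and we locate the centers to within $O(\eps^2)$. For viscous planar flows starting from exact point vortices, Gallay \cite{Gal} has much finer results. Garra \cite{Gar} studies localization on simply connected surfaces of constant curvature. We know of no earlier convergence theorem for general metrics and genus.

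Concentration on the time scale $|\log\eps|$ is due to Butt\`a and Marchioro \cite{BM}, who conjectured that it lasts much longer. Meyer \cite{Me} obtained a power of $1/\eps$ for nearly radial cores, and Cao and Wang \cite{CW} obtained all times for nearly radial cores near certain stable equilibria. Other long time results, such as \cite{Zb}, concern special configurations. Theorem~\ref{thm:long} appears to be the first to pass the logarithmic scale with no assumption on the shape of the cores and none on the configuration beyond separation. It controls second moments rather than supports. It does not reach a power of $1/\eps$, and we do not know whether $|\log\eps|^2$ is optimal.

Several ideas are borrowed. The symmetrized weak formulation is that of Delort \cite{De} and Schochet \cite{Sc}. Lemma~\ref{lem:calibration} is a counterpart, for signed point masses, of the comparison of length with a calibrating field that Jerrard and Smets \cite{JS} use for curves. The corrected distance in Section~\ref{sec:long} is the surface version of a function used by Meyer \cite{Me}. Corrected moments, and the control of a logarithmic moment by the energy, occur in Zbarsky \cite{Zb}.

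Sections~\ref{sec:general} and \ref{sec:weak} set up the equations. Section~\ref{sec:test} constructs test functions for which the singular self-interaction of a core is harmless, and this is where the Levi-Civita connection enters. The three theorems are proved in Sections~\ref{sec:stability}, \ref{sec:sharp} and \ref{sec:long}.

\section{Flows and point vortices on a closed surface}\label{sec:general}

\subsection{General notations and assumptions}

Let $M$ be a closed, connected, oriented surface with a smooth Riemannian metric. We use the following notations.

\begin{itemize}
\item $d$ is the distance, $dA$ the area element, $V$ the total area, $K$ the Gauss curvature, and $J$ the rotation by a positive right angle.
\item In a holomorphic coordinate $w$ the metric is $\lambda|dw|$. Vector fields are then written as complex functions, so that $J=\I$ and $\nabla\varphi=2\lambda^{-2}\bar\partial\varphi$.
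\item $(\cdot,\cdot)$ is the $L^2$ product of vector fields, and $\Harm$ is the space of harmonic fields, with $L^2$ norm $|\cdot|$. It is finite dimensional and $J$-invariant. Every smooth divergence free field is of the form $-J\nabla\varphi+h$ with $h\in\Harm$.
\item For a signed measure $\sigma$ we write $\sigma(\varphi)=\int\varphi\,d\sigma$. The total variation is $\|\sigma\|$, and $\|\sigma\|_{-2}=\sup\{\sigma(\varphi):\|\varphi\|_{C^2}\le1\}$.
\item The strengths $\Gamma_1,\dots,\Gamma_n$ are fixed nonzero reals, with signs $s_j$, and
$$
m=\sum|\Gamma_j|,\qquad c=\frac1V\sum\Gamma_j.
$$
\end{itemize}

The Green function is defined by $-\Delta G(\cdot,y)=\delta_y-1/V$ and $\int G(\cdot,y)\,dA=0$. In a chart,
\begin{equation}\label{green}
G=\frac1{2\pi}\big(-\log|w-w'|+H(w,w')\big),
\end{equation}
with $H$ smooth and symmetric. The Robin function is $R=\frac1{2\pi}(H(w,w)+\log\lambda(w))$. The distance between $w$ and $w'$ is $\lambda(\frac{w+w'}2)|w-w'|(1+O(|w-w'|^2))$, and therefore
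\begin{equation}\label{robin}
G(x,y)=-\frac1{2\pi}\log d(x,y)+R(y)+\frac12\langle\nabla R(y),\exp_y^{-1}x\rangle+O(d(x,y)^2).
\end{equation}

By a \emph{flow} we mean a field
$$
u=-J\nabla\int G(\cdot,y)\,d\omega(y)+\eta,
$$
where $\eta\in\Harm$ and $\omega$ is a signed measure with $\omega(M)=cV$. Then $\curl u=\omega-c$, so $-c$ is the usual uniform counter-vorticity. The case treated in \cite{Gu19} is $c=0$. For $X=-J\nabla\varphi+h$ we have
\begin{equation}\label{pairing}
(u,X)=\omega(\varphi)-c\int\varphi\,dA+(\eta,h).
\end{equation}

\subsection{The point vortex system}

The phase space $P$ consists of all $p=(z_1,\dots,z_n,\xi)$ with distinct $z_j\in M$ and $\xi\in\Harm$. Let $\mu_p=\sum\Gamma_j\delta_{z_j}$, and let $u_p$ be the flow with $\omega=\mu_p$, $\eta=\xi$. Set
$$
v_j=\xi(z_j)-J\Big(\frac{\Gamma_j}2\nabla R(z_j)+\sum_{i\ne j}\Gamma_i\nabla_xG(z_j,z_i)\Big).
$$
The point vortex system is
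\begin{equation}\label{pv}
\dot z_j=v_j,\qquad
(\dot\xi,h)=-\sum_j\Gamma_j\langle Jv_j,h(z_j)\rangle+c(J\xi,h)\quad(h\in\Harm).
\end{equation}
Written in a chart, the first equation is the law of \cite[Theorem~7.1]{Gu19}, the term $\nabla R$ being the difference of the two connections. For $c=0$ the second equation is Kelvin's law, as we shall see below. Direct differentiation shows that (\ref{pv}) conserves
$$
\mathcal E(p)=\frac12\sum\Gamma_j^2R(z_j)+\sum_{i<j}\Gamma_i\Gamma_jG(z_i,z_j)+\frac12|\xi|^2.
$$

Given a flow $u$ and a point $p\in P$ we write
$$
\sigma=\omega-\mu_p,\qquad\zeta=\eta-\xi,\qquad\rho(x)=\min_jd(x,z_j),
$$
and we define
\begin{equation}\label{D}
D(u,p)=\|\sigma\|_{-2}+|\zeta|+(\|\omega\|-m)_+.
\end{equation}

\section{A weak formulation of Euler's equation}\label{sec:weak}

With viscosity $\kappa\ge0$, acting through the Hodge Laplacian, the equation of motion is
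\begin{equation}\label{euler}
\partial_tu+(\curl u)Ju=\kappa J\nabla\curl u+\text{a gradient}.
\end{equation}
Smooth data give global smooth solutions \cite[Chapter~17]{Ta}. These satisfy $\partial_t\omega+u\cdot\nabla\omega=\kappa\Delta\omega$, so $\|\omega_t\|$ does not increase. If $\kappa=0$, the energy $(u,u)$ and all $L^q$ norms of $\omega$ are conserved.

For a smooth divergence free field $X$ put
\begin{align*}
k_X(x,y)&=\langle X(x),\nabla_xG(x,y)\rangle+\langle X(y),\nabla_yG(x,y)\rangle\quad(x\ne y),\\
k_X(x,x)&=\langle X(x),\nabla R(x)\rangle.
\end{align*}
For a complex function $\Theta$ in a chart we use the difference quotient
$$
[\Theta](w,w')=\frac{\Theta(w)-\Theta(w')}{w-w'},\qquad[\Theta](w,w)=\partial\Theta(w).
$$
The diagonal value is the mean of the limits over all directions of approach.

\begin{lemma}\label{lem:kernel}
In a chart, on the diagonal as well as off it,
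\begin{equation}\label{kernel}
k_X=-\frac1{2\pi}\re\,[X]+\frac1{2\pi}(X_w+X_{w'})H,
\end{equation}
where $X_w$, $X_{w'}$ denote differentiation along $X$ in each variable. In particular $|k_X|\le C\|X\|_{C^1}$ on $M\times M$.
\end{lemma}

\begin{proof}
Off the diagonal this follows from (\ref{green}). On the diagonal, the equation $\dive X=2\re\partial X+2X(\log\lambda)=0$ turns the right member into $\frac1{2\pi}X(\log\lambda+H(w,w))=X(R)$.
\end{proof}

Pairing (\ref{euler}) with $X$ and symmetrizing, the nonlinear term $-\int(\curl u)\langle Ju,X\rangle\,dA$ becomes
\begin{equation}\label{N}
\N(u,X)=-\frac12\iint k_X\,d\omega\,d\omega-\int\langle J\eta,X\rangle\,(d\omega-c\,dA).
\end{equation}
By the lemma this makes sense for every flow.

\begin{definition}
A curve of flows $u_t$, with $(\omega_t,\eta_t)$ weakly continuous and $\|\omega_t\|$ bounded, is a \emph{weak solution} if
\begin{equation}\label{weak}
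\frac d{dt}(u,X)=(u,\partial_tX)+\N(u,X)-\kappa\,\omega(\curl X)
\end{equation}
holds in integrated form for all smooth, time dependent, divergence free $X$. It is \emph{admissible} if $\|\omega_t\|\le\|\omega_0\|$ for all $t$.
\end{definition}

Smooth solutions are admissible weak solutions. For point vortices the definitions give
$$
\N(u_p,X)=-\sum_j\Gamma_j\langle Jv_j,X(z_j)\rangle+c(J\xi,X).
$$
Taking $X=-J\nabla\varphi$ and $X=h$, and using (\ref{pairing}), we see that $u_{p(t)}$ is a weak solution with $\kappa=0$ exactly when $p(t)$ solves (\ref{pv}). If $c=0$ and $X$ is supported in a thin annulus free of vortices, then $\N(u_p,X)=0$, which is the conservation of circulation. Moreover $(\dot\xi,h)=\N(u_p,h)$, so Lemma~\ref{lem:kernel} gives
\begin{equation}\label{xibound}
|\dot\xi|\le C(1+|\xi|)
\end{equation}
on all of $P$. Hence a solution of (\ref{pv}) can only end in a collision.

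\section{Test functions adapted to the vortices}\label{sec:test}

Fix a compact set $\K\subset P$. Constants $C$ may depend on $M$, the $\Gamma_j$ and $\K$, and they are chosen to be valid on a compact neighborhood of $\K$. Take $r_0\le1$ so small that the discs $B_j=B(z_j,4r_0)$ are disjoint, lie within the injectivity radius, and lie well inside charts of a fixed finite atlas. Let $\beta_j$ be a smooth radial cutoff, equal to $1$ on $B(z_j,r_0)$ and supported in $B(z_j,2r_0)$. Throughout, $p\in\K$ and $\|\omega\|\le m+1$.

\subsection{The total variation}

Fix a smooth nonincreasing function $f$ on $[0,\infty)$ with $f(s)=1-s$ for $s\le\frac12$ and $f(s)=0$ for $s\ge1$. Let $0<r\le r_0$. Let $F_j$ be functions on $B_j$, uniformly bounded in every $C^k$, with
\begin{equation}\label{comparable}
\tfrac12d(x,z_j)^2\le F_j(x)\le2d(x,z_j)^2.
\end{equation}
Put $\chi_j=f(F_j/r^2)$, extended by zero, and
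\begin{equation}\label{QY}
Q=\int\min(\rho^2/r^2,1)\,d|\omega|,\qquad Y=(\|\omega\|-m)_++\sum_j|\sigma(\chi_j)|.
\end{equation}
Let $g_j$ be the positive part of $s_j\omega$, restricted to $B(z_j,r)$. The next lemma shows that the $n$ signed integrals $\sigma(\chi_j)$ control $|\omega|$.

\begin{lemma}\label{lem:calibration}
With constants independent of $r$,
$$
Q+\Big\|\omega-\sum s_jg_j\Big\|+\sum\big|g_j(M)-|\Gamma_j|\big|\le CY,\qquad Y\le Cr^{-2}D(u,p).
$$
In particular $\int\rho^2\,d|\omega|\le CD(u,p)$.
\end{lemma}

\begin{proof}
The function $\chi=\sum s_j\chi_j$ satisfies $\mu_p(\chi)=m$ and
$$
\tfrac14\min(\rho^2/r^2,1)\le1-|\chi|\le C\min(\rho^2/r^2,1).
$$
So the measure $|\omega|-\chi\omega$ is nonnegative, and its total mass is
$$
\|\omega\|-m-\sum s_j\sigma(\chi_j)\le Y.
$$
It dominates $(1-|\chi|)|\omega|$, whence $Q\le4Y$. It also dominates the negative part of $s_j\omega$ on $B(z_j,r)$. Since $|\omega|(\{\rho\ge r\})\le Q$, this bounds the second term. For the third,
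$$
g_j(M)=g_j(\chi_j)+O(Y)=s_j\omega(\chi_j)+O(Y)=|\Gamma_j|+O(Y).
$$
Finally $\|\chi_j\|_{C^2}\le Cr^{-2}$ gives the bound for $Y$. The last statement is the case $r=r_0$, $F_j=d(\cdot,z_j)^2$.
\end{proof}

\subsection{Almost holomorphic fields}

By (\ref{kernel}), $k_X$ is smooth across the diagonal wherever $X$ is holomorphic. On a surface of variable curvature we can achieve this only approximately. We call a smooth divergence free field $X$ \emph{adapted} to $p$ if $\bar\partial X=O(\rho^2)$. In a chart with $w(z_j)=0$, Taylor's formula then gives
\begin{equation}\label{split}
X=\Pi+\Theta,\qquad|\Theta|\le C|w|^3,\quad|\nabla\Theta|\le C|w|^2,
\end{equation}
where $\Pi$ is a holomorphic polynomial of degree at most two. For $X=-J\nabla\varphi$ we have
$$
\bar\partial X=-2\I\lambda^{-2}\big(\bar\partial^2\varphi-2(\bar\partial\log\lambda)\bar\partial\varphi\big).
$$
Up to a factor, this is the trace free part of the Hessian of $\varphi$ for the Levi-Civita connection.

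\begin{lemma}\label{lem:hessian}
In normal coordinates $y=(y_1,y_2)$ at a point $z$, the functions
$$
|y|^2,\qquad y_a\big(1-K(z)|y|^2/6\big)\quad(a=1,2)
$$
have trace free Hessian $O(|y|^2)$.
\end{lemma}

\begin{proof}
The $1$-jet of the Hessian at $z$ depends only on the $3$-jet of the function and the $2$-jet of the metric. In normal coordinates the latter is that of the metric of constant curvature $K=K(z)$. The given functions agree to third order with
$$
\frac{2(1-\cos(\sqrt K|y|))}K,\qquad\frac{\sin(\sqrt K|y|)}{\sqrt K|y|}\,y_a,
$$
with the usual interpretation for $K\le0$. In constant curvature the Hessians of these are multiples of the metric.
\end{proof}

\begin{lemma}\label{lem:adapted}
If $X$ is adapted to $p$, then
$$
|\N(u,X)-\N(u_p,X)|\le CD(u,p),
$$
where $C$ also depends on a bound for $\|X\|_{C^3}$.
\end{lemma}

\begin{proof}
Near $(z_i,z_j)$ with $i\ne j$ the kernel $k_X$ is smooth. Near $(z_j,z_j)$, by (\ref{kernel}) and (\ref{split}), it is a smooth function plus $-\frac1{2\pi}\re[\Theta]$, and $|[\Theta]|\le C(|w|^2+|w'|^2)$. Away from these points $k_X$ is bounded and $\rho(x)+\rho(y)$ is bounded below. Using cutoffs we can therefore write
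$$
k_X=S+S',\qquad\|S\|_{C^2(M\times M)}\le C,\qquad|S'(x,y)|\le C(\rho(x)^2+\rho(y)^2).
$$
As $\omega\otimes\omega-\mu_p\otimes\mu_p=\omega\otimes\sigma+\sigma\otimes\mu_p$, the contribution of $S$ is $O(\|\sigma\|_{-2})$. That of $S'$ is $O(\int\rho^2d|\omega|)$, which is $O(D)$ by Lemma~\ref{lem:calibration}. The remaining terms are
$$
-\sigma(\langle J\xi,X\rangle)-\int\langle J\zeta,X\rangle(d\omega-c\,dA)=O(\|\sigma\|_{-2}+|\zeta|).\qedhere
$$
\end{proof}

\section{Stability of point vortex motion}\label{sec:stability}

\begin{theorem}\label{thm:stability}
Let $\K\subset P$ be compact. There is a constant $C$, depending only on $M$, the $\Gamma_j$ and $\K$, with the following property. Let $p:[0,T]\to\K$ solve (\ref{pv}), and let $u$ be an admissible weak solution with viscosity $\kappa\ge0$ and $\|\omega_0\|\le m+1$. Then $D(t)=D(u_t,p(t))$ satisfies
\begin{equation}\label{main}
D(t)\le Ce^{Ct}\big(D(0)+\kappa\big)\qquad(0\le t\le T).
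\end{equation}
If $u$ is smooth and $\kappa=0$, then also $D(t)\ge C^{-1}e^{-Ct}D(0)$.
\end{theorem}

\begin{proof}
Take normal coordinates $y$ at $z_j(t)$ with respect to an orthonormal frame which is parallel along the path. We use the following finite collection of test fields.
\begin{itemize}
\item The fields $-J\nabla\chi_j$, where $\chi_j=f(|y|^2/r_0^2)$.
\item The fields $-J\nabla\ell_{ja}$, where $\ell_{ja}=\beta_j\,y_a(1-K(z_j)|y|^2/6)$.
\item The fields $h+J\nabla\varphi_h$, with $h$ in an orthonormal basis of $\Harm$. Here $\varphi_h=\sum\beta_j\varphi_{h,j}$, and $\varphi_{h,j}$ is defined on $B_j$ by $\nabla\varphi_{h,j}=Jh$, $\varphi_{h,j}(z_j)=0$. This is possible since $\curl Jh=0$.
\end{itemize}
The first two kinds are adapted by Lemma~\ref{lem:hessian}, and the third vanishes near the vortices. All of them, and their time derivatives, are bounded in every $C^k$ in terms of $\K$. Put
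$$
Z(t)=(\|\omega_0\|-m)_++\sum_X|(u_t-u_{p(t)},X)|,
$$
the sum running over the collection. By (\ref{pairing}), $Z(0)\le CD(0)$.

We claim that $D\le CZ$ at all times. Admissibility gives $Y\le Z$, so $\int\rho^2d|\omega|\le CZ$ by Lemma~\ref{lem:calibration}. If $\|\varphi\|_{C^2}\le1$, then
$$
\varphi=\sum_j\Big(\varphi(z_j)\chi_j+\sum_a\partial_a\varphi(z_j)\ell_{ja}\Big)+O(\rho^2).
$$
Since $\rho^2|\sigma|=\rho^2|\omega|$, it follows that $\|\sigma\|_{-2}\le CZ$. Finally
$$
(u-u_p,h+J\nabla\varphi_h)=(\zeta,h)-\sigma(\varphi_h)
$$
shows that $|\zeta|\le CZ$, and the claim is proved.

Now subtract the equations (\ref{weak}) for $u$ and $u_p$. The term $(u-u_p,\partial_tX)$ is $O(D)$ by (\ref{pairing}). The nonlinear terms differ by $O(D)$ by Lemma~\ref{lem:adapted}, and the viscous term is $O(\kappa)$. Hence
$$
Z(t)\le Z(0)+C\int_0^t(Z(s)+\kappa)\,ds,
$$
and Gronwall's inequality gives (\ref{main}). For a smooth Euler flow $\|\omega_t\|$ is constant, so the same argument applies backwards from time $t$.
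\end{proof}

\begin{example}\label{ex:cores}
Let $\eta_0=\xi(0)$ and $\omega_0=\sum\omega_j$, where $\omega_j$ has one sign and mass $\Gamma_j$, is supported in $B(z_j(0),\eps)$, and is centered in the sense that $\int\exp_{z_j(0)}^{-1}x\,d\omega_j=0$. Then $D(0)\le C\eps^2$. On a fixed time interval, the mass near each vortex, its center, and the harmonic part are therefore correct to within $O(\eps^2+\kappa)$. By Lemma~\ref{lem:calibration} the second moment $\int\rho^2d|\omega_t|$ is of the same order. Nothing is required of the maximum of $\omega_0$, or of the relation between $\eps$ and $\kappa$.
\end{example}

\begin{remark}
The case $D(0)=\kappa=0$ is a uniqueness theorem: until the first collision, $u_{p(t)}$ is the only admissible weak solution with its initial value. We also note that the proof applies in the plane, with $\Harm=0$, $c=0$, $H=0$, compactly supported test functions, and $\min(\rho,1)$ in place of $\rho$.
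\end{remark}

\section{Bursts and collisions}\label{sec:sharp}

Let $p(t)$, $0\le t<T^*$, be the maximal solution of (\ref{pv}) starting at $p_0$. By an \emph{approximation} of $p_0$ we mean a sequence of smooth solutions $u^k$ of (\ref{euler}), with viscosities $\kappa_k\to0$, such that $\omega_0^k\to\mu_{p_0}$ weakly as measures and $\eta_0^k\to\xi(0)$. Its \emph{excess} is $\limsup\|\omega^k_0\|-m$, which is nonnegative.

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(i)] For every approximation with zero excess, $D(u_t^k,p(t))\to0$ locally uniformly on $[0,T^*)$.
\item[(ii)] For every $p_0\in P$ and $\delta>0$ there are $t_0>0$ and an approximation by Euler flows, with excess less than $\delta$, such that
$$
\liminf_{k\to\infty}\|\omega_t^k-\mu_{p(t)}\|_{-2}>0\qquad\text{for all }0<t\le t_0.
$$
\item[(iii)] $T^*=\infty$ for almost every $p_0\in P$.
\end{itemize}
\end{theorem}

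For (ii) we let one vortex burst into three. Such bursts were constructed in the plane by Grotto and Pappalettera \cite{GP}, and the corresponding collapses on surfaces by Drivas, Khanikati and Khanikati \cite{DKK}. We give a direct argument for the version needed here. The proof of (iii) follows the method of D\"urr and Pulvirenti \cite{DP}.

\begin{proof}
(i) The unit ball of $C^2$ is precompact in $C^0$, so $D(u_0^k,p_0)\to0$. Now apply Theorem~\ref{thm:stability}.

(ii) For $0<\theta<1$ put
$$
\gamma_1=\frac\gamma\theta,\qquad\gamma_2=\frac\gamma{1-\theta},\qquad\gamma_3=-\gamma,\qquad\text{where }\gamma=\frac{\theta(1-\theta)}{1-\theta(1-\theta)}\,\Gamma_1.
$$
Then $\sum\gamma_i=\Gamma_1$ and $\sum|\gamma_i|=|\Gamma_1|+2|\gamma|$. Fix $\theta$ so small that $2|\gamma|<\delta$. We replace the first vortex by three with these strengths, at points $w_1,w_2,w_3$ of a chart around $z_1(0)$.

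Let $a_1=|w_2-w_3|^2$, and cyclically, and let $\alpha$ be the signed area of the triangle. Its shape is $(x,y)=(a_1/a_3,a_2/a_3)$. Choose a shape $(x_0,y_0)$ near $(1,1)$ with
$$
x_0\ne y_0,\qquad\theta x_0+(1-\theta)y_0=1,
$$
and orient the triangle so that $\gamma_3\alpha(1/a_1-1/a_2)>0$. For large $k$, start the system of $n+2$ vortices from this triangle, with $a_3=k^{-2}$ and $w_1=z_1(0)$. The other vortices and $\xi$ start as in $p_0$.

Consider the time interval on which the shape, all positions and $\xi$ stay in small fixed neighborhoods of their initial values. Constants below are independent of $k$. On this interval
$$
\dot w_i=\frac{\I}{2\pi\lambda(w_1)^2}\sum_{l\ne i}\frac{\gamma_l}{\bar w_i-\bar w_l}+O(1),
$$
and consequently
$$
\dot a_3=\frac{2\gamma_3\alpha}{\pi\lambda(w_1)^2}\Big(\frac1{a_1}-\frac1{a_2}\Big)+O(\sqrt{a_3}),
$$
with cyclic formulas for $\dot a_1$ and $\dot a_2$. If the neighborhoods are small, then $C^{-1}\le\dot a_3\le C$. So $a_3$ increases and $a_3\ge t/C$. The leading terms cancel in the derivatives of
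$$
I=\theta a_1+(1-\theta)a_2-a_3,\qquad E=\theta\log a_1+(1-\theta)\log a_2-\log a_3.
$$
Thus $\dot I=O(a_3^{1/2})$ and $\dot E=O(a_3^{-1/2})$. Since $I(0)=0$, both $I/a_3$ and $E-E(0)$ are $O(\sqrt t)$.

The map $(x,y)\mapsto(I/a_3,E)$ has Jacobian $\theta(1-\theta)(1/y-1/x)$, which is nonzero at $(x_0,y_0)$. Hence the shape changes by $O(\sqrt t)$. All velocities are $O(t^{-1/2})$, and (\ref{xibound}) holds, so the positions and $\xi$ also change by $O(\sqrt t)$. The interval therefore contains some $[0,t_0]$, with $t_0<T^*$ independent of $k$.

At any time $t\in(0,t_0]$ the $n+2$ vortices have mutual distances at least $\sqrt t/C$. By compactness, their vorticity has $\|\cdot\|_{-2}$-distance from $\mu_{p(t)}$ bounded below uniformly in $k$. Finally, for each $k$, replace these vortices at time zero by smooth bumps of one sign each. By Theorem~\ref{thm:stability}, applied to the $n+2$ vortices, the bumps can be taken so narrow that the error is below $1/k$ on $[0,t_0]$. The resulting approximation has excess $2|\gamma|$.

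(iii) The flow of (\ref{pv}) preserves the product measure on $M^n\times\Harm$. Indeed, $v_j$ is divergence free in $z_j$, and $\dot\xi$ is an affine function of $\xi$ with skew linear part. Let $\Phi=\sum_{i<j}G(z_i,z_j)$ and $d_{ij}=d(z_i,z_j)$. In $\langle\nabla_xG(z_i,z_j),v_i\rangle$ the contribution of vortex $j$ to $v_i$ drops out by orthogonality. Hence
$$
|\dot\Phi|\le\Psi:=C(1+|\xi|)\sum_{i\ne j}d_{ij}^{-1}+C\sum_{i,j,l\text{ distinct}}d_{ij}^{-1}d_{il}^{-1},
$$
and $\Psi$ is integrable on every set $\{|\xi|\le B\}$. By (\ref{xibound}), orbits starting in $\{|\xi|\le B\}$ stay in some $\{|\xi|\le B'\}$ up to time $T$. Therefore
$$
\int_{|\xi(0)|\le B}\int_0^{\min(T,T^*)}|\dot\Phi|\,dt\,dp_0\le T\int_{|\xi|\le B'}\Psi\,dp<\infty.
$$
For almost every $p_0$, then, $\Phi$ stays bounded up to time $\min(T,T^*)$. The orbit stays in a compact subset of $P$, and so $T^*>T$. Let $B$ and $T$ run through the positive integers.
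\end{proof}

\section{Energy and concentration beyond the logarithmic time}\label{sec:long}

\begin{theorem}\label{thm:long}
Let $\K\subset P$ be compact, $A_0\ge1$ and $1<q\le\infty$. There is a constant $C_*$, depending only on these data, $M$ and the $\Gamma_j$, with the following property. Let $\eps>0$ and $T\ge1$ satisfy $\eps e^{C_*\sqrt T}\le1$. Let $u$ be a smooth Euler flow, let $p_0\in\K$, and assume that
$$
D(u_0,p_0)\le A_0\eps^2,\qquad\|\omega_0\|_{L^q}\le A_0\eps^{2/q-2}.
$$
Then there is a curve $p(t)$ with $p(0)=p_0$, defined up to time $T$ or until it leaves $\K$, such that
\begin{itemize}
\item[(i)] $p$ solves (\ref{pv}) between consecutive integer times, and its jumps at these times are at most $\eps^2e^{C_*\sqrt T}$;
\item[(ii)] $D(u_t,p(t))\le\eps^2e^{C_*\sqrt T}$.
\end{itemize}
\end{theorem}

Thus the error is $\eps^{2-o(1)}$ when $T=o(|\log\eps|^2)$. The hypotheses hold for the cores of Example~\ref{ex:cores} if they are smooth and bounded by $C\eps^{-2}$.

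\begin{remark}
Suppose that all $\Gamma_j$ have the same sign, which includes the case of a single vortex. Then $\K=\{\mathcal E\le\mathcal E(p_0)+1\}$ is compact. The jumps change $\mathcal E$ by $O(T\eps)$ in total. So for small $\eps$ the curve never leaves $\K$, and the conclusion holds on all of $[0,T]$.
\end{remark}

The exponential growth in (\ref{main}) comes from the strain acting on the second moment of a core. We shall remove the part of this effect which is linear in $\sigma$, and then bound the quadratic part by means of the energy.

\subsection{A corrected distance}

On $B_j$ write $u_p=-J\nabla\psi_j$, where $\psi_j=\sum_i\Gamma_iG(\cdot,z_i)+U_j$, with $\nabla U_j=J\xi$ and $U_j(z_j)=0$. Set
$$
l_j(x)=\Gamma_jR(z_j)+\sum_{i\ne j}\Gamma_iG(z_j,z_i)+\langle Jv_j,\exp_{z_j}^{-1}x\rangle,
$$
$$
F_j=\exp\Big(-\frac{4\pi}{\Gamma_j}(\psi_j-l_j)\Big).
$$
The level curves of $F_j$ are the streamlines seen from the moving vortex.

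\begin{lemma}\label{lem:F}
The function $F_j$ is smooth in $(x,p)$, and $F_j=d^2+O(d^4)$, where $d=d(x,z_j)$. Along solutions of (\ref{pv}),
$$
(\partial_t+u_p\cdot\nabla)F_j=O(d^3)\qquad(x\ne z_j).
$$
\end{lemma}

\begin{proof}
Smoothness follows from $e^{-4\pi G}=|w-w'|^2e^{-2H}$. By (\ref{robin}) and the definition of $v_j$,
$$
\psi_j-l_j=-\frac{\Gamma_j}{2\pi}\log d+O(d^2),
$$
which gives the expansion. The first derivatives of $F_j-d^2$ with respect to $(x,p)$ are then $O(d^3)$.

The field $-J\nabla(\psi_j-l_j)$ is tangent to the level curves of $F_j$, so we may replace $u_p$ by $v=-J\nabla l_j$. In normal coordinates $y$ at $z_j$ we have $v=v_j+O(d^2)$. Hence $v\cdot\nabla d^2=2\langle v_j,y\rangle+O(d^3)$, while $\partial_td^2=-2\langle v_j,y\rangle$.
\end{proof}

We decrease $r_0$ so that (\ref{comparable}) holds. From now on $\chi_j$, $Q$, $Y$ and $g_j$ refer to these $F_j$ and a radius $r\le r_0$. Put
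$$
W=\int\rho\,d|\omega|.
$$
The letter $N$ denotes an absolute exponent, which may change from line to line. All constants are independent of $r$.

\begin{lemma}\label{lem:slow}
If $u$ is a smooth Euler flow and $p(t)\in\K$ solves (\ref{pv}), then
$$
\Big|\frac d{dt}\sigma(\chi_j)\Big|\le C\big(rQ+r^{-2}W^2+r^{-N}D^2\big).
$$
\end{lemma}

\begin{proof}
Let $X=-J\nabla\chi_j$. By (\ref{weak}) and (\ref{N}),
\begin{align*}
\frac d{dt}\sigma(\chi_j)={}&\sigma(\partial_t\chi_j)-\iint k_X\,d\mu_p\,d\sigma-\sigma(\langle J\xi,X\rangle)\\
&-\int\langle J\zeta,X\rangle(d\omega-c\,dA)-\frac12\iint k_X\,d\sigma\,d\sigma.
\end{align*}
Both $X$ and $\partial_t\chi_j$ vanish at all the vortices, and so $k_X(z_i,z_l)=0$ for all $i,l$. The first three terms therefore add up to
$$
\int_{\rho>0}(\partial_t+u_p\cdot\nabla)\chi_j\,d\omega.
$$
By Lemma~\ref{lem:F} the integrand is $O(r^{-2}\rho^3)$, and it is supported in $\{\rho\le2r\}$. So this is $O(rQ)$. Since $(J\zeta,X)=0$, the fourth term equals $-\sigma(\langle J\zeta,X\rangle)=O(r^{-N}D^2)$.

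It remains to treat the quadratic term. On $B(z_j,r/2)$ we have $X=r^{-2}J\nabla F_j$. By Lemmas~\ref{lem:hessian} and \ref{lem:F} we can write $J\nabla F_j=\Pi+\Theta$ as in (\ref{split}). Let $\vartheta$ be a cutoff at scale $r$, equal to $1$ on $B(z_j,r/4)$ and supported in $B(z_j,r/2)$. Split $k_X=k'+k''$, where
$$
k'(x,y)=-\frac1{2\pi r^2}\,\vartheta(x)\vartheta(y)\re[\Theta](w,w').
$$

The kernel $k''$ is bounded by $Cr^{-N}$. It is smooth off the diagonal, and also on $B(z_i,r/4)\times B(z_i,r/4)$ for each $i$. Let $\vartheta_0$ be a cutoff at scale $r$, equal to $1$ on $\{\rho\le r/16\}$ and supported in $\{\rho<r/8\}$. Then
$$
S=k''\cdot\big(1-(1-\vartheta_0(x))(1-\vartheta_0(y))\big)
$$
is smooth on $M\times M$, with $\|S\|_{C^4}\le Cr^{-N}$. Indeed, on its support either both points lie in the same $B(z_i,r/4)$, or $d(x,y)\ge r/8$. The difference $k''-S$ vanishes unless both points lie in $\{\rho\ge r/16\}$, a set of $|\sigma|$-measure $O(r^{-2}D)$. Hence
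$$
\Big|\iint k''\,d\sigma\,d\sigma\Big|\le Cr^{-N}\big(\|\sigma\|_{-2}^2+D^2\big)\le Cr^{-N}D^2.
$$

For $k'$ we use the identity
$$
[\Theta](w,w')=\frac{\Theta(w)}w+\frac{\Theta(w')}{w'}+ww'\,[\Theta/w^2](w,w'),
$$
where $\Theta(w)/w$ is taken to be zero at $w=0$, and the last term is zero when $ww'=0$. By (\ref{split}) the function $\Theta/w^2$ is Lipschitz. So the last term is $O(|w||w'|)$, and it contributes $O(r^{-2}W^2)$. Each of the other two contributes at most
$$
Cr^{-2}|\sigma(\vartheta)|\int\rho^2d|\omega|\le Cr^{-4}D^2.\qedhere
$$
\end{proof}

\subsection{The energy bound}

We now work under the hypotheses of Theorem~\ref{thm:long} and choose
$$
L=\sqrt T,\qquad r=r_0/L.
$$
Constants may depend on $A_0$ and $q$, but not on $C_*$. Taking $C_*$ large, we have $1\le L\le\log(1/\eps)$, and $\eps$ is as small as we wish. In particular $\|\omega_t\|\le m+1$.

\begin{lemma}\label{lem:energy}
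For any $t$ and $p\in\K$ with $D(u_t,p)\le\eps$,
$$
r^{-2}W^2\le C\big(Y/L+L^Ne^{2L}\eps^2\big).
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:calibration}, $Y\le CL^2\eps$. So $Y\log(1/\eps)\le C$ and $g_j(M)\ge|\Gamma_j|/2$. With $d=d(x,y)$ we have
$$
2\pi G=-\log\max(d,\eps)+\log_+(\eps/d)+O(1).
$$
H\"older's inequality and the conserved $L^q$ norm give $\int\log_+(\eps/d)\,d|\omega|(y)\le C$, uniformly in $x$. Since $(u,u)=\iint G\,d\omega\,d\omega+|\eta|^2$ and $\eta$ is bounded,
$$
2\pi(u,u)=-\iint\log\max(d,\eps)\,d\omega\,d\omega+O(1).
$$
Here we may replace $\omega$ by $\sum s_jg_j$, and afterwards $g_j(M)$ by $|\Gamma_j|$, at the cost $O(Y\log(1/\eps))=O(1)$. Terms involving two different $g_j$ are bounded. Thus
$$
2\pi(u,u)=\sum_j\Gamma_j^2\log\frac1\eps-\sum_j\iint\log_+\frac d\eps\,dg_j\,dg_j+O(1).
$$
The same formula holds for $u_0$ and $p_0$. There the double integrals are bounded, because $\log_+(d/\eps)\le d^2/\eps^2$ and $\int\rho^2d|\omega_0|\le C\eps^2$. By conservation of energy they are bounded at time $t$ as well. It follows that
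$$
(g_j\otimes g_j)(\{d>e^L\eps\})\le C/L.
$$
Also $\iint d^2\,dg_j\,dg_j\le Cr^2Q\le Cr^2Y$. Splitting at $d=e^L\eps$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{spread}
\iint d\;dg_j\,dg_j\le Ce^L\eps+Cr\sqrt{Y/L}.
\end{equation}

In a chart with $w(z_j)=0$, the triangle inequality gives
$$
g_j(M)\int|w|\,dg_j\le\iint|w-w'|\,dg_j\,dg_j+g_j(M)\Big|\int w\,dg_j\Big|,
$$
and $|\int w\,dg_j|\le|\sigma(\beta_jw)|+CY\le CL^2\eps$. Finally $W\le\sum\int\rho\,dg_j+CY$. Together with (\ref{spread}) this yields $W\le C(e^L\eps+r\sqrt{Y/L}+L^2\eps)$, and the lemma follows.
\end{proof}

\subsection{Readjusting the vortices}

Given a flow $u$ and $p\in\K$, define $p'$ by
\begin{equation}\label{recenter}
b_j=\int\beta_j(x)\exp_{z_j}^{-1}x\,d\omega(x),\qquad z_j'=\exp_{z_j}(b_j/\Gamma_j),\qquad\xi'=\eta.
\end{equation}
The distance from $p$ to $p'$ is at most $CD(u,p)$. A prime will mark quantities formed with $p'$.

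\begin{lemma}\label{lem:jump}
If $D(u,p)\le\eps$, then
$$
D(u,p')\le C(Y+\eps^2),\qquad Y'\le Y+CL^N\eps^2.
$$
\end{lemma}

\begin{proof}
If $\|\varphi\|_{C^2}\le1$, then
$$
\varphi=\sum_j\big(\varphi(z_j)\chi_j+\beta_j\langle\nabla\varphi(z_j),\exp_{z_j}^{-1}x\rangle\big)+O(\min(\rho^2/r^2,1)).
$$
By Lemma~\ref{lem:calibration}, $\sigma(\varphi)=\sum\langle\nabla\varphi(z_j),b_j\rangle+O(Y)$. On the other hand $(\mu_{p'}-\mu_p)(\varphi)=\sum\langle\nabla\varphi(z_j),b_j\rangle+O(\eps^2)$. Subtracting gives the first inequality.

For the second, note that $\mu_{p'}(\chi_j')=\mu_p(\chi_j)=\Gamma_j$, so that
$$
\sigma'(\chi_j')-\sigma(\chi_j)=\sigma(\chi_j'-\chi_j)+\Gamma_j\big(\chi_j'(z_j)-1\big).
$$
Since $F_j$ is smooth in $p$, we have $\|\chi_j'-\chi_j\|_{C^2}\le Cr^{-N}\eps$. Moreover $1-\chi_j'(z_j)\le Cr^{-2}d(z_j,z_j')^2$. Both terms are therefore $O(L^N\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
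Let $p(t)$ follow (\ref{pv}), apply (\ref{recenter}) at each positive integer time, and stop at time $T$ or on leaving $\K$. On $[0,1)$, Theorem~\ref{thm:stability} gives $D\le C\eps^2\le\eps$.

Suppose that $k\le T$ is an integer and that $p\in\K$ and $D\le\eps$ on $[0,k)$. The term $(\|\omega\|-m)_+$ in $Y$ is constant in time. So between integer times, Lemmas~\ref{lem:calibration}, \ref{lem:slow} and \ref{lem:energy} give
$$
|\dot Y|\le C\big(Y/L+L^Ne^{2L}\eps^2\big)
$$
almost everywhere. Adding the jumps from Lemma~\ref{lem:jump}, and using $Y(0)\le CL^2\eps^2$, we obtain
$$
Y(t)\le CTL^Ne^{2L}\eps^2+\frac CL\int_0^tY(s)\,ds\qquad(t<k).
$$
Since $t\le T=L^2$ and $L\ge1$, Gronwall's inequality gives $Y\le\eps^2e^{CL}$ on $[0,k)$.

By Lemma~\ref{lem:jump}, $D\le\eps^2e^{CL}$ just after the jump at time $k$. Theorem~\ref{thm:stability} extends this bound, with a larger $C$, to $[k,k+1)$ or up to the stopping time. This last constant depends neither on $k$ nor on $C_*$. Choosing $C_*$ larger than it, we get $D\le\eps^2e^{C_*L}\le\eps$, which completes the induction and proves (ii). Each jump is at most a constant times the value of $D$ just before it, so (i) holds too if $C_*$ is large enough.
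\end{proof}

\end{document}
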